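# An order barrier for non-oscillatory schemes conserving angular momentum in gas dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a local scheme for the Euler equations on a fixed mesh, in two or more dimensions, is at most first-order accurate if it conserves angular momentum and transports contact waves without oscillations. The scheme may be nonlinear. The result covers finite volume methods, and discontinuous Galerkin methods of any degree whose bounds are imposed at finitely many points of each cell.

We also show that, when a coarse part of the mesh is surrounded by a much finer one, no such scheme exists, whatever its order.

Finally, we construct a first-order scheme of this kind on every quasi-uniform simplicial mesh. It preserves invariant domains and satisfies all the entropy inequalities. The barrier is therefore sharp.

*Keywords:* Euler equations; angular momentum; limiters; finite volumes; discontinuous Galerkin; order barrier.

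## 1. Introduction

We determine how accurate a non-oscillatory scheme for gas dynamics on a fixed mesh can be if it conserves angular momentum. Loosely, we call a scheme non-oscillatory if, whenever the velocity and the pressure are uniform, it keeps them uniform and does not push the density outside its initial bounds. Godunov [4] showed in 1959 that linear schemes creating no new extrema are at most first-order accurate. Limiters remove that barrier, and the density bounds can be enforced at any order; see Zhang and Shu [10].

Angular momentum has resisted the same treatment. Schaal et al. [8, Sections 2.6 and 3.1] observed that discontinuous Galerkin (DG) methods of degree at least one conserve it, but only where the limiter is inactive. They left open the design of limiters that preserve it. Here we show that such a limiter must either give up the non-oscillatory property or reduce the method to first order.

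We consider, in $\mathbb R^d$ with $d\ge2$, the equations
$$
\partial_tU+\nabla\cdot f(U)=0,\qquad U=(\rho,m,E),\qquad f(U)=\Big(m,\ \frac{m\otimes m}{\rho}+p\,\mathrm{Id},\ (E+p)\frac m\rho\Big),
$$
where $p=(\gamma-1)(E-|m|^2/2\rho)$. The momentum flux is symmetric, so $x\wedge m:=x\otimes m-m\otimes x$ is conserved. Fix a velocity $u\ne0$ and a pressure $p\ge0$, and set
$$
U^\rho:=\big(\rho,\ \rho u,\ p/(\gamma-1)+\rho|u|^2/2\big).
$$
If $\rho=\rho_0(x-tu)$, then $U^\rho$ is a solution, which we call a *contact wave*.

We now describe the schemes under study. Fix $\sigma\in(0,1)$, $R\ge3$ and $L\ge1$. The mesh is a partition of $\mathbb R^d$ into polyhedra $K$, with a size function $\mathfrak h>0$ of Lipschitz constant at most $1/(4R)$. Each cell has a point $x_K\in\overline K$ and, with $h_K:=\mathfrak h(x_K)$,
$$
\operatorname{diam}K\le h_K,\qquad |K|\ge\sigma h_K^d,\qquad |\partial K|\le\sigma^{-1}h_K^{d-1}.
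$$
The stencil of $K$ is $\mathcal N(K):=\{K':|x_{K'}-x_K|\le Rh_K\}$. We write $n_{KK'}$ for the integral of the outward normal of $K$ over $\partial K\cap\partial K'$.

Each cell carries a positive measure $\nu_K$ on $\overline K$ of mass $|K|$, with which the method computes integrals. It also carries a finite-dimensional space $V_K$, containing the constants, such that
$$
\sup_K|v|\le\sigma^{-1}h_K^{-d}\int|v|\,d\nu_K\qquad\text{for all }v\in V_K .
$$
Integrals with respect to $\nu$ are sums of the integrals over the cells. For finite volumes, $V_K$ consists of the constants and $\nu_K=|K|\delta_{x_K}$. For DG methods, $V_K$ is a space of polynomials and $\nu_K$ is the Lebesgue measure or a quadrature rule.

A *scheme* is the map $S$ that performs one complete time step of length $\tau$, all stages and limiters included. Let $I\subset(0,\infty)$ be a compact interval. We assume the following for all discrete densities $\rho$ with values in $I$. Here $\operatorname{osc}_K\rho$ is the oscillation of $\rho$ over the cells of $\mathcal N(K)$.

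**(H1) Uniform velocity and pressure are preserved.** We have $SU^\rho=U^{S\rho}$ for some density $S\rho$. We set $D\rho:=(S\rho-\rho)/\tau$.

**(H2) Locality.** On $K$, $S\rho$ depends only on the values of $\rho$ in $\mathcal N(K)$, and $|D\rho|\le Lh_K^{-1}\operatorname{osc}_K\rho$.

**(H3) Conservation and consistency.** We have $\int D\rho\,d\nu_K=-\sum_{K'}F_{KK'}$, where $F_{KK'}=-F_{K'K}$ vanishes unless $K'\in\mathcal N(K)$, and
$$
|F_{KK'}-\rho(x_K)\,u\cdot n_{KK'}|\le Lh_K^{d-1}\operatorname{osc}_K\rho .
$$

**(H4) Conservation of angular momentum.** If $\rho$ is constant outside a bounded set, then $\int x\wedge(u\,D\rho)\,d\nu=0$.

Hypothesis (H1) is the usual requirement at contacts; see [1]. We do not assume that $S$ is linear, or even continuous.

We make two contributions. The first is negative. If such a scheme is non-oscillatory, its $L^1$-error on smooth contact waves is at least $\kappa h$ for most directions of $u$ (Theorem 2.3). On strongly graded meshes, it cannot exist (Theorem 2.4). The second is an explicit scheme that attains first order on quasi-uniform simplicial meshes (Theorem 4.2).

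Two comments put these results in context. The first concerns earlier barriers. Godunov's theorem is about linear schemes, and that of Goodman and LeVeque [5] is about total variation diminishing schemes in two dimensions. We only ask for fixed global bounds, which by themselves are compatible with any order [10]. The loss of accuracy comes from combining them with (H4).

The second concerns schemes that do conserve angular momentum. Després and Labourasse [3] attach an additional unknown to each cell. Abgrall and Nassajian Mojarrad [2] correct residual distribution schemes of arbitrary order. Lundgren and Nazarov [7] study, for variable-density incompressible flow, which mass-diffusing regularizations conserve it. As far as we know, no lower bound on the error of such schemes was available. Our positive result is the method of Guermond and Popov [6] with a new choice of graph viscosity.

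Section 2 states the lower bounds. Section 3 shows that a planar front has to spread, and that (H4) transmits this spreading to the rest of the solution. Section 4 contains the construction, and Section 5 the proofs of the lower bounds. Section 6 discusses their scope.

## 2. The lower bounds

### 2.1. Definition of a non-oscillatory scheme

Only the mean and the first moment of the density in each cell will matter. We measure them with the seminorm
$$
[v]_K:=\Big|\int v\,d\nu_K\Big|+h_K^{-1}\Big|\int(x-x_K)\,v\,d\nu_K\Big| .
$$
The bounds enforced by a limiter are described by the vertices of the set of functions it accepts.

**Definition 2.1 (Extreme states).** A set of extreme states is a set $\mathcal V_K\subset V_K$ of at most $\sigma^{-1}$ functions, bounded by $\sigma^{-1}$ and including the constants $0$ and $1$, such that:

- (V1) $\sigma|K|\le\int v\,d\nu_K\le(1-\sigma)|K|$ for $v\ne0,1$;
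- (V2) for $v\ne v'$, either $|\int(v-v')\,d\nu_K|\ge\sigma|K|$, or this integral vanishes and $[v-v']_K\ge\sigma|K|$.

For finite volumes, $\mathcal V_K=\{0,1\}$. We fix $a<b$ and assume that $I$ contains the values of all the functions $a+(b-a)v$ with $v\in\mathcal V_K$.

**Definition 2.2 (Non-oscillatory scheme).** The scheme is non-oscillatory on $[a,b]$ with tolerance $\omega\ge0$ if the following holds. Whenever $\rho|_K\in a+(b-a)\mathcal V_K$ for all $K$, there is, for each $K$, a convex combination $\tilde v$ of elements of $\mathcal V_K$ such that
$$
[S\rho-a-(b-a)\tilde v]_K\le\omega\,(b-a)\,\tau|K|/h_K .
$$

For finite volumes and $\omega=0$, this says that data taking only the values $a$ and $b$ lie in $[a,b]$ after one step. A positive tolerance allows overshoots of a small fixed fraction of the jump.

### 2.2. The order barrier

In this subsection, $\mathfrak h\equiv h$. We also assume that $\nu$ is second-order accurate: for $g$ supported in a ball of radius $\ell\ge1$,
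$$
\Big|\int g\,d\nu-\int g\,dx\Big|\le\sigma^{-1}\ell^d h^2\|g\|_{C^2}. \tag{2.1}
$$
This holds if each $\nu_K$ is exact for linear functions, and also for vertex-centered finite volumes. The unit sphere carries its uniform probability measure.

**Theorem 2.3 (The order barrier).** *Fix the speed $|u|$, $T>0$ and $\theta\in(0,1)$. Let $\rho_0\in C^2$ take values in $[a,b]$, with $\rho_0-a$ compactly supported and not identically zero. There are $\kappa,\omega_0,h_0>0$, depending only on these data and on $d,\sigma,R,L,I$, with the following property.*

*For each mesh with $h\le h_0$, there is a set $\Theta$ of directions of measure at least $1-\theta$ for which the next statement holds. Let $u/|u|\in\Theta$ and $\tau\le T$. Let $S$ satisfy* (H1)–(H4) *and be non-oscillatory on $[a,b']$ with tolerance $\omega_0$, for all $b'\in(a,b]$. Then every discrete solution $\rho^{j+1}=S\rho^j$ with values in $I$, and with $\rho^0=a$ outside a bounded set, satisfies*
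$$
\max_{j\tau\le T}\|\rho^j-\rho_0(\cdot-j\tau u)\|_{L^1(\nu)}\ge\kappa h .
$$

*If $S$ is non-oscillatory only on $[a,b]$, the conclusion holds when $\rho_0-a$ is supported in $B(0,2)$ and is close enough in $L^1$ to $(b-a)\mathbf 1_{B(0,1)}$.*

Some directions must be excluded, because a scheme can move mass along mesh lines without smearing it across them. For a periodic mesh scaled by $h$, such as a Cartesian grid, only finitely many directions are lost; see Section 5.1.

Note also that, along any sequence of meshes with $h\to0$, the directions belonging to infinitely many of the sets $\Theta$ have measure at least $1-\theta$. Hence, if $\omega=0$, the error fails to be $o(h)$ for almost every direction.

### 2.3. Graded meshes

**Theorem 2.4 (Non-existence).** *Fix $|u|$ and $\theta\in(0,1)$. There are $C_0,H_0>0$, depending only on these and on $d,\sigma,R,L$, with the following property. Suppose that $\mathfrak h=H$ on $B(0,1)$, that $\mathfrak h=h$ on the sphere $|x|=2$, and that $C_0h\le H\le H_0$. Then, for all $u/|u|$ in a set of measure at least $1-\theta$, no scheme satisfying* (H1)–(H4) *is non-oscillatory on $[a,b]$ with tolerance zero.*

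A mesh refined around an expanding blast front is of this type.

### 2.4. Practical examples

Let the cells be shape-regular affine images of a reference cell, with $V_K$ and $\nu_K$ transported from it. Suppose that the limiter bounds finitely many point values or Bernstein coefficients. Suppose also that these determine $v\in V_K$, and that the mean of $v$ is a combination of them with positive weights.

The functions for which all these quantities lie in $[0,1]$ form a polytope. We take its vertices as $\mathcal V_K$, keeping only one of any group with the same mean and first moment. Since there is a single reference polytope, (V1) and (V2) hold for some $\sigma$. This covers nodal bounds, bounds at the vertices of linear elements, and the point sets of [10] on rectangles.

The minmod limiter of [8] bounds the linear part of the solution at the midpoints of the faces of a cube. In coordinates $\xi\in[-1,1]^d$, the extreme states are then $0$, $1$ and $\frac12(1\pm\xi_1\pm\dots\pm\xi_d)$, for any degree $k\ge1$. Thus a limiter that enforces these bounds, preserves uniform velocity and pressure, and conserves angular momentum gives a method of order at most one.

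## 3. The spreading of a planar front

In this section, $S$ satisfies (H1)–(H4) and is non-oscillatory on $[a,b]$ with tolerance $\omega$. We fix a unit vector $n\perp u$ and write
$$
\beta:=b-a,\qquad e:=u/|u|,\qquad y:=n\cdot x,\qquad y_K:=n\cdot x_K .
$$

Given a ball $B$, the *cells of $B$* are those with $x_K\in B$. The density $\chi_B$ equals $b$ on them and $a$ on the others. A cell is *interior* if its stencil contains only cells of $B$. It is a *boundary cell* if its stencil contains both cells of $B$ and other cells.

If $\mathfrak h=h$ on $\partial B$, the Lipschitz bound on $\mathfrak h$ shows that boundary cells have $4h/5\le h_K\le4h/3$ and lie within distance $Ch$ of $\partial B$. There are thus at most $C_Bh^{1-d}$ of them. Here and below, $C$ depends only on $d,\sigma,R,L$, while $C_B$ also depends on $|u|$ and on the radius of $B$. We always take $h$ small compared with that radius.

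### 3.1. The invariants

If $\rho=a$ outside a bounded set, then
$$
\int D\rho\,d\nu=0,\qquad\int y\,D\rho\,d\nu=0. \tag{3.1}
$$
Indeed, the fluxes $F_{KK'}-a\,u\cdot n_{KK'}$ are antisymmetric, only finitely many are nonzero, and $\sum_{K'}n_{KK'}=0$. This gives the first identity. The second follows by applying the matrix in (H4) to $n$.

We also need the following form of consistency, which is proved in the Appendix.

**Lemma 3.1 (Consistency).** *If $\mathfrak h=h$ on $\partial B$ and $\varphi$ is smooth, then*
$$
\Big|\int\varphi\,D\chi_B\,d\nu-\beta\int_Bu\cdot\nabla\varphi\,dx\Big|\le C_B\,\beta h\,\sup_{2B}|\nabla\varphi| .
$$

### 3.2. The sharp fronts

For $c\in\mathbb R$, let $v_K^c$ minimize $\int(y-c)\,v\,d\nu_K$ over $\mathcal V_K$, with ties broken by a fixed ordering. The *sharp front* at $y=c$ is the density $\rho^c$ given by
$$
\rho^c|_K:=a+\beta v_K^c .
$$
Set $\Lambda:=3\sigma^{-2}$. By (V1), $v_K^c=0$ if $c<y_K-\Lambda h_K$, and $v_K^c=1$ if $c>y_K+\Lambda h_K$.

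To each pair $v,v'\in\mathcal V_K$ with $\mu:=\int(v-v')\,d\nu_K\ne0$, we associate the point $z:=\mu^{-1}\int x\,(v-v')\,d\nu_K$, which we call a *mark* of $K$. By (V2), $|z-x_K|\le\Lambda h_K$. Moreover,
$$
\int(y-c)(v-v')\,d\nu_K=\mu\,(n\cdot z-c). \tag{3.2}
$$
Hence $v_K^c$ can change only when $c$ meets $n\cdot z$ for some mark $z$ of $K$.

We measure the spreading of the fronts by
$$
g_K(c):=\int(y-c)\,D\rho^c\,d\nu_K,\qquad s_K:=\int_{\mathbb R}g_K(c)\,dc,\qquad s(B):=\sum_{K\text{ interior}}s_K .
$$
By (H2), $D\rho^c$ vanishes on $K$ unless $|c-y_K|\le Ch_K$.

**Lemma 3.2 (The sign of the spreading).** *There is a constant $C_1\ge1$, depending only on $d,\sigma,R$, such that $g_K(c)\ge-C_1\omega\beta|K|$. Suppose, in addition, that for some $\eta\in(0,1]$,*
$$
\int(y-c)(v-v_K^c)\,d\nu_K\ge\eta h_K|K|\qquad\text{for all }v\in\mathcal V_K\setminus\{v_K^c\}. \tag{3.3}
$$
*Then*
$$
[D\rho^c]_K\le\frac{C}{\eta h_K}\big(g_K(c)+2C_1\omega\beta|K|\big).
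$$

*Proof.* We may assume that $|c-y_K|\le Ch_K$. By Definition 2.2, on $K$ we have
$$
D\rho^c=\frac\beta\tau\sum_{v\ne v_K^c}\lambda_v\,(v-v_K^c)+r,\qquad\lambda_v\ge0,\qquad[r]_K\le\omega\beta|K|/h_K .
$$
Thus $|\int(y-c)\,r\,d\nu_K|\le C_1\omega\beta|K|$. Since $v_K^c$ is a minimizer, each term of the sum contributes a nonnegative amount to $g_K(c)$. This gives the first claim.

Under (3.3), we get
$$
\frac\beta\tau\,\eta h_K|K|\sum_v\lambda_v\le g_K(c)+C_1\omega\beta|K| .
$$
The second claim follows because $[v-v_K^c]_K\le C|K|$. ∎

### 3.3. The spreading and the second moment

Let $\chi^c$ be equal to $\rho^c$ on the cells of $B$ and to $a$ elsewhere. As $c$ increases, $\chi^c$ fills the ball, passing from the constant $a$ to $\chi_B$.

The next identity is where angular momentum enters. It ties the spreading of fronts inside $B$ to a quantity computed from data that are constant inside $B$.

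**Proposition 3.3.** *If $\mathfrak h=h$ on $\partial B$, then*
$$
\Big|\int y^2D\chi_B\,d\nu-2s(B)\Big|\le C_B\,\beta h^2 .
$$

*Proof.* By (3.1), $\int(y-c)\,D\chi^c\,d\nu=0$ for every $c$. We integrate this identity over $c\in(-\infty,c_*)$, with $c_*$ large. Only interior and boundary cells contribute. An interior cell contributes $s_K$, since $D\chi^c=D\rho^c$ on it.

On a boundary cell $K$, the function $D\chi^c-\mathbf 1_{\{c>y\}}D\chi_B$ is bounded by $C\beta/h$ and vanishes when $|c-y|>Ch$. So $K$ contributes
$$
\int\Big(\int_y^{c_*}(y-c)\,dc\Big)D\chi_B\,d\nu_K+O(\beta h^{d+1})=-\frac12\int(y-c_*)^2D\chi_B\,d\nu_K+O(\beta h^{d+1}).
$$
Since $D\chi_B$ vanishes outside the boundary cells, summation gives
$$
2s(B)=\int(y-c_*)^2D\chi_B\,d\nu+O(\beta h^2).
$$
By (3.1), we can replace $(y-c_*)^2$ by $y^2$. ∎

### 3.4. A lower bound for the spreading

We now show that consistency forces the fronts to spread, unless the mesh is aligned with them.

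**Definition 3.4 (Exceptional cells).** Let $\varepsilon\in(0,1)$. A cell $K$ of size $h$ is *exceptional* for $n$ if one of the following holds:

- (i) two distinct $v,v'\in\mathcal V_K$ with equal means satisfy $|\int y\,(v-v')\,d\nu_K|<\varepsilon h|K|$;
- (ii) a mark $z$ of $K$ and a mark $z'$ of a cell of size $h$ satisfy
$$h\le|z-z'|\le(4\Lambda+3R+1)h\qquad\text{and}\qquad|n\cdot(z-z')|<2\varepsilon h .$$

There is a bounded number of such conditions. Each has the form $|n\cdot w|<2\varepsilon$ or a stronger one, for a vector $w$ with $|w|\ge\sigma$ that does not depend on $n$. Therefore,
$$
\text{the set of }n\text{ for which }K\text{ is exceptional is open and has measure at most }C\varepsilon. \tag{3.4}
$$

**Proposition 3.5.** *Let $\mathfrak h=h$ on $B$, and let $N_B$ be the number of exceptional cells of $B$. Then there is $c_0>0$, depending only on $d,\sigma,R,L$, such that*
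$$
s(B)\ge c_0\,\varepsilon^3\beta h\,\big((|u|-C\varepsilon)|B|-Ch^dN_B-C_Bh\big)-C\omega\beta h|B| .
$$

*Proof.* The argument has four steps.

**Step 1: Filling the ball in layers.** Take $t\in[0,\varepsilon h)$ and set $c_l:=t+l\varepsilon h$ for $l\in\mathbb Z$. Let $\mathcal C_l$ be the set of cells on which $\chi^{c_l}$ and $\chi^{c_{l+1}}$ differ. Each of them has a mark $z$ with $n\cdot z\in[c_l,c_{l+1}]$. Hence a given cell belongs to at most $C$ of the sets $\mathcal C_l$.

Link two cells of $\mathcal C_l$ if $|x_K-x_{K'}|\le3Rh$. For a connected component $\Gamma$, let $\Gamma^+$ be the set of cells whose stencil meets $\Gamma$. Let $D_\Gamma$ be the change in $D\chi^{c_l}$ caused by giving the cells of $\Gamma$ their values in $\chi^{c_{l+1}}$.

No stencil meets two components of $\mathcal C_l$. So, for fixed $l$, the sets $\Gamma^+$ are disjoint, $D_\Gamma$ is supported on $\Gamma^+$, and there
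$$
D_\Gamma=D\chi^{c_{l+1}}-D\chi^{c_l}.
$$
By (3.1), $\int D_\Gamma\,d\nu=0$. Set $V_\Gamma:=\int(e\cdot x)\,D_\Gamma\,d\nu$. The functions $D_\Gamma$ add up to $D\chi_B$, so Lemma 3.1 gives
$$
\sum_l\sum_\Gamma V_\Gamma\ge\beta|u||B|-C_B\beta h. \tag{3.5}
$$

**Step 2: The bad components.** Let $\mathcal G$ be the set of interior cells that are not exceptional. Call $\Gamma$ *good* if $\Gamma^+\subset\mathcal G$, and *bad* otherwise.

If $\Gamma$ contains a cell $K$ that is not exceptional, then $|x_{K'}-x_K|\le(2\Lambda+1)h$ for all $K'\in\Gamma$. Otherwise, connectedness provides $K'\in\Gamma$ with
$$
(2\Lambda+1)h<|x_{K'}-x_K|\le(2\Lambda+1+3R)h .
$$
The marks of $K$ and $K'$ found in Step 1 then satisfy (ii), a contradiction.

It follows that good components have diameter at most $Ch$. It also follows that every cell of a bad component is within distance $Ch$ of $\partial B$ or of an exceptional cell of $B$.

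Now change the cells of a component one at a time. Each change modifies $D\chi$ by a function of zero integral, bounded by $C\beta/h$ and supported in a ball of radius $Ch$. Thus $|V_\Gamma|\le C\beta h^d\,\#\Gamma$, and
$$
\sum_l\sum_{\Gamma\text{ bad}}|V_\Gamma|\le C\beta h^dN_B+C_B\beta h. \tag{3.6}
$$

**Step 3: The good components.** If $\Gamma$ is good, $D_\Gamma$ has zero integral and its support has diameter at most $Ch$. Hence
$$
|V_\Gamma|\le Ch\sum_{K\in\Gamma^+}[D_\Gamma]_K\le Ch\sum_{K\in\Gamma^+}\big([D\rho^{c_l}]_K+[D\rho^{c_{l+1}}]_K\big).
$$
We insert this bound and (3.6) into (3.5), and average over $t$. The result is
$$
\beta|u||B|\le C\beta h^dN_B+C_B\beta h+\frac C\varepsilon\sum_{K\in\mathcal G}\int_{\mathbb R}[D\rho^c]_K\,dc. \tag{3.7}
$$

**Step 4: Conclusion.** Let $K\in\mathcal G$, and suppose that $|c-n\cdot z|\ge\varepsilon^2h$ for all marks $z$ of $K$. Then (3.3) holds with $\eta=\sigma\varepsilon^2$. This follows from (3.2) and (V2) when the two states have different means, and from the failure of (i) when they have equal means.

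The remaining values of $c$ have measure at most $C\varepsilon^2h$, and for them $[D\rho^c]_K\le C\beta h^{d-1}$. Integrating the inequalities of Lemma 3.2 over $|c-y_K|\le Ch$, we obtain
$$
\int_{\mathbb R}[D\rho^c]_K\,dc\le\frac C{\varepsilon^2h}\big(s_K+C\omega\beta h|K|\big)+C\varepsilon^2\beta h^d .
$$
The expression in parentheses is nonnegative for every interior cell. We can therefore extend the sum in (3.7) to all of them, which gives
$$
\beta|u||B|\le C\beta h^dN_B+C_B\beta h+\frac C{\varepsilon^3h}\big(s(B)+C\omega\beta h|B|\big)+C\varepsilon\beta|B| .
$$
This is the stated inequality. ∎

## 4. An explicit construction of a first-order scheme

Consider a conforming, shape-regular, quasi-uniform triangulation of $\mathbb R^d$, with largest diameter $h$, vertices $x_i$ and hat functions $\phi_i$. In this section, constants depend on its regularity. Set
$$
w_i:=\int\phi_i\,dx,\qquad c_{ij}:=\int\phi_i\nabla\phi_j\,dx .
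$$
Then $c_{ij}=-c_{ji}$ and $\sum_jc_{ij}=0$. Moreover,
$$
\sum_ix_i\otimes c_{ij}=\int x\otimes\nabla\phi_j\,dx=-w_j\,\mathrm{Id}. \tag{4.1}
$$

The cells are the barycentric dual cells $K_i$, with $x_{K_i}=x_i$. They satisfy $|K_i|=w_i$ and $n_{K_iK_j}=2c_{ij}$, because their common face has vector area $|\Delta|(\nabla\phi_j-\nabla\phi_i)/(d+1)$ in each simplex $\Delta$.

### 4.1. The viscosity

We need a graph viscosity that annihilates linear functions. Voronoi diagrams are a classical source of such weights; see [9]. We superpose several of them in order to dominate every mesh edge.

**Proposition 4.1.** *There are numbers $d_{ij}=d_{ji}\ge0$, for $i\ne j$, such that*

- (a) $|c_{ij}|\le d_{ij}\le Ch^{d-1}$;
- (b) $d_{ij}=0$ *if* $|x_i-x_j|>10h$;
- (c) $\sum_jd_{ij}(x_j-x_i)=0$ *for all* $i$.

*Proof.* Color the edges of the triangulation with a bounded number of colors, so that midpoints of edges of the same color are more than $7h$ apart. Fix a color. For each edge of that color, with midpoint $z$, delete all the vertices in $B(z,3h)$ except its two endpoints.

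Every point of $\mathbb R^d$ is within $5h$ of a remaining vertex. Let $W_i$ be the Voronoi cells of the remaining vertices, and set
$$
d'_{ij}:=h\,\frac{|W_i\cap W_j|_{d-1}}{|x_i-x_j|},
$$
with $d'_{ij}:=0$ if $x_i$ or $x_j$ was deleted. These numbers are symmetric, are at most $Ch^{d-1}$, and satisfy (b). They satisfy (c) because the outward normal integrates to zero over $\partial W_i$.

Let $\{i,j\}$ be an edge of the chosen color. A point of its bisecting hyperplane within distance $h$ of $z$ is at distance less than $2h$ from $x_i$ and $x_j$. It is at distance at least $2h$ from every other remaining vertex. So $W_i\cap W_j$ contains a $(d-1)$-dimensional ball of radius $h$, and $d'_{ij}\ge C^{-1}h^{d-1}$.

Since $|c_{ij}|\le Ch^{d-1}$, a fixed multiple of the sum of the $d'_{ij}$ over all colors has the required properties. ∎

### 4.2. The scheme

Given $\alpha>0$ and a time step with $2\tau\alpha\sum_jd_{ij}\le w_i$, we define $U^+=SU$ by
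$$
w_i\frac{U_i^+-U_i}\tau=-\sum_{j\ne i}\Big(c_{ij}\cdot\big(f(U_i)+f(U_j)\big)-\alpha d_{ij}(U_j-U_i)\Big). \tag{4.2}
$$

**Theorem 4.2.** *The scheme* (4.2) *has the following properties.*

1. *It conserves mass, momentum, energy and angular momentum for all data that are constant outside a bounded set.*
2. *If $\alpha\ge|u|$, it satisfies* (H1)–(H4) *and is non-oscillatory with tolerance zero. Starting from nodal values, its error on the contact waves of Theorem 2.3 is $O(h)$.*
3. *Suppose that $\alpha$ bounds the wave speeds of the Riemann problems with data $U_i,U_j$ in the directions $c_{ij}\neq0$. Then the step preserves the sets $\{\rho>0,\ p\ge k\rho^\gamma\}$ for $k>0$, and satisfies a local entropy inequality for every convex entropy pair.*

*Proof.* **1.** The fluxes are antisymmetric, so only angular momentum needs an argument. Let $\tilde m_j$ and $\tilde\Pi_j$ be the deviations of the momentum and of the momentum flux from their values at infinity. By (4.1),
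$$
\sum_iw_i\,x_i\wedge\frac{m_i^+-m_i}\tau=\sum_jw_j\big(\tilde\Pi_j^{\,t}-\tilde\Pi_j\big)+\alpha\sum_j\Big(\sum_id_{ij}(x_i-x_j)\Big)\wedge\tilde m_j .
$$
The first sum vanishes by symmetry, and the second by Proposition 4.1(c).

**2.** We have $f(U^\rho)\cdot c=(u\cdot c)\,U^\rho+p\,(0,c,u\cdot c)$, and $U^\rho$ is affine in $\rho$. So (H1) holds, with
$$
(S\rho)_i=\rho_i+\frac\tau{w_i}\sum_{j\ne i}(\alpha d_{ij}-u\cdot c_{ij})(\rho_j-\rho_i).
$$
This is a convex combination. Hypotheses (H2) and (H3) follow from Proposition 4.1(a)–(b), and (H4) from part 1.

The scalar scheme is linear, conservative and order preserving, hence non-expansive in $L^1(\nu)$. For a $C^2$ function $\rho$, Taylor expansion and Proposition 4.1(c) give
$$
\sum_jc_{ij}\,\rho(x_j)=w_i\big(\nabla\rho(x_i)+O(h)\big),\qquad\sum_jd_{ij}\big(\rho(x_j)-\rho(x_i)\big)=O(h^{d+1}).
$$
Since $\tau=O(h)$, the truncation error is $O(h)$. It vanishes outside a bounded set, and the error bound follows.

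**3.** We follow [6]. The new state is the convex combination
$$
U_i^+=\Big(1-\sum_j\lambda_{ij}\Big)U_i+\sum_j\lambda_{ij}\overline U_{ij},\qquad\lambda_{ij}:=\frac{2\tau\alpha d_{ij}}{w_i},
$$
where, for $d_{ij}>0$,
$$
\overline U_{ij}:=\frac{U_i+U_j}2-\frac{c_{ij}\cdot\big(f(U_j)-f(U_i)\big)}{2\alpha d_{ij}} .
$$
If $c_{ij}=0$, this is the mean of the two states. Otherwise, by [6, Section 2.1], it is the average over $(-\frac12,\frac12)$ of the Riemann solution at the time $|c_{ij}|/(2\alpha d_{ij})\le1/(2\alpha)$.

Such averages belong to each of the convex invariant sets in the statement that contains $U_i$ and $U_j$. For a convex entropy pair $(\mathsf s,q)$, they satisfy
$$
\mathsf s(\overline U_{ij})\le\frac{\mathsf s(U_i)+\mathsf s(U_j)}2-\frac{c_{ij}\cdot\big(q(U_j)-q(U_i)\big)}{2\alpha d_{ij}} ;
$$
see [6, Section 2]. By convexity, (4.2) then holds with $\mathsf s$ and $q$ in place of $U$ and $f$, and with $\le$ in place of equality. ∎

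## 5. Proofs of Theorems 2.3 and 2.4

### 5.1. Proof of Theorem 2.3

We show that the second moment of the density across the flow, which is constant for the exact solution, grows at a rate proportional to $h$. Let $\rho_0-a$ be supported in $B(0,\ell_0)$, and set
$$
M:=\int(\rho_0-a)\,dx>0,\qquad\ell:=\ell_0+|u|T+1 .
$$

**Step 1: The choice of the directions.** Let $N(n)$ be the number of exceptional cells of $B(0,\ell)$. By (3.4) and Markov's inequality, the unit vectors $n$ such that
$$
h^dN(n)\le C\varepsilon\ell^d/\theta \tag{5.1}
$$
form a compact set of measure at least $1-\theta$. Let $\Theta$ be the compact set of directions orthogonal to at least one of them.

Both members of a uniformly random orthonormal pair $(e,n)$ are uniformly distributed. Hence $\Theta$ has measure at least $1-\theta$. We take $e\in\Theta$ and a vector $n\perp e$ satisfying (5.1).

For a scaled periodic mesh, the vectors $w$ mentioned before (3.4) form a finite set independent of $h$. If $e$ is parallel to none of them, some $n\perp e$ is orthogonal to none of them. Then $N(n)=0$ for small $\varepsilon$, and this $n$ can be used for all $h$.

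**Step 2: Piecewise constant profiles.** Let $\eta\in(0,M/2)$, to be fixed later. By Vitali's covering theorem, there are finitely many disjoint closed balls $B_k\subset B(0,\ell_0)$ and numbers $\beta_k\in(0,b-a]$ such that
$$
\Big\|\rho_0-a-\sum_k\beta_k\mathbf 1_{B_k}\Big\|_{L^1}\le\eta .
$$
For $0\le t\le T$, let $\chi_t$ be equal to $a+\beta_k$ on the cells of $B_k+tu$, and to $a$ elsewhere. Below, $C_\eta$ denotes constants that may depend on this family of balls. We have
$$
\|\rho_0(\cdot-tu)-\chi_t\|_{L^1(\nu)}\le\eta+C_\eta h. \tag{5.2}
$$

For small $h$, no stencil meets two of the balls, so $D\chi_t$ is the sum of their separate contributions. We apply Propositions 3.3 and 3.5 to each ball. Since $M/2\le\sum_k\beta_k|B_k|\le2M$, for $C\varepsilon\le|u|$ we get
$$
\int y^2D\chi_t\,d\nu\ge2c_0\varepsilon^3h\Big((|u|-C\varepsilon)\frac M2-C(b-a)h^dN(n)\Big)-C\omega_0Mh-C_\eta h^2 .
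$$
By (5.1), we can fix $\varepsilon$, and then $\omega_0$, so that
$$
\int y^2D\chi_t\,d\nu\ge4\kappa_0h-C_\eta h^2, \tag{5.3}
$$
with $\kappa_0>0$. None of $\varepsilon,\omega_0,\kappa_0$ depends on $\eta$ or on the balls.

Let $\varphi=\varphi(y)$ be a smooth, compactly supported function of $y$, equal to $y^2$ for $|y|\le\ell_0+1$. Since $n\cdot u=0$, the balls stay in $|y|\le\ell_0$. For small $h$, we can thus replace $y^2$ by $\varphi$ in (5.3).

**Step 3: Nearby profiles.** We claim that, if $\rho$ has values in $I$ and equals $a$ outside a bounded set, then
$$
\Big|\int\varphi\,(D\rho-D\chi_t)\,d\nu\Big|\le C\|\varphi''\|_\infty\,h\,\|\rho-\chi_t\|_{L^1(\nu)}+C_\eta h^2. \tag{5.4}
$$

To see this, pass from $\chi_t$ to $\rho$ by changing one cell at a time. The change at $K$ modifies the increment by a function $\psi_K$ supported within distance $Ch$ of $x_K$. By (3.1), $\psi_K$ is orthogonal to $1$ and to $y$. Taylor's formula then gives
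$$
\Big|\int\varphi\,\psi_K\,d\nu\Big|\le Ch^2\|\varphi''\|_\infty\|\psi_K\|_{L^1(\nu)} .
$$

Suppose that $\chi_t$ is constant on the cells $K'$ with $|x_{K'}-x_K|\le2Rh$. By (H2) and the inverse inequality on $V_{K'}$,
$$
\|\psi_K\|_{L^1(\nu)}\le Ch^{d-1}\max_{K'}\sup_{K'}|\rho-\chi_t|\le Ch^{-1}\sum_{K'}\int|\rho-\chi_t|\,d\nu_{K'} .
$$
There are at most $C_\eta h^{1-d}$ other cells $K$, and for them $\|\psi_K\|_{L^1(\nu)}\le C|I|h^{d-1}$. Summing over $K$ proves (5.4).

**Step 4: The growth of the second moment.** Fix $\eta$ so that $2C\|\varphi''\|_\infty\eta\le\kappa_0$, with $C$ as in (5.4). Let $\mathcal E$ be the error in the statement. If $\mathcal E>\eta$, there is nothing to prove for small $h$. Otherwise, (5.2), (5.3) and (5.4) give, for $h\le h_0$ and $j\tau\le T$,
$$
\int\varphi\,D\rho^j\,d\nu\ge3\kappa_0h-C_\eta h^2\ge2\kappa_0h .
$$
Let $J:=\lfloor T/\tau\rfloor$, so that $J\tau\ge T/2$. Summing over the time steps, we obtain
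$$
\int\varphi\,(\rho^J-a)\,d\nu-\int\varphi\,(\rho^0-a)\,d\nu\ge\kappa_0Th .
$$

On the other hand, $\int\varphi(y)\,(\rho_0(x-tu)-a)\,dx$ does not depend on $t$. By (2.1), the left-hand side above is therefore at most $2\|\varphi\|_\infty\mathcal E+O(h^2)$. This proves that $\mathcal E\ge\kappa h$.

For the last assertion, take $\ell_0=2$, the single ball $B(0,1)$ with $\beta_1=b-a$, and $M:=(b-a)|B(0,1)|$. The same proof applies to every $\rho_0$ within the distance $\eta$ fixed in Step 4, and it uses Definition 2.2 only on $[a,b]$. ∎

### 5.2. Proof of Theorem 2.4

Let $B_1:=B(0,1)$ and $B_2:=B(0,2)$. Choose the directions as in Step 1 above, counting the exceptional cells of $B_1$. Suppose that a scheme exists for one of them.

For $\varepsilon$ and $H_0$ small enough, Proposition 3.5 with $\omega=0$ gives $s(B_1)\ge\kappa\beta H$, with $\kappa>0$ depending only on the data of the theorem. By Lemma 3.2, all the $s_K$ are nonnegative, so $s(B_2)\ge s(B_1)$.

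Since $u\cdot\nabla(y^2)=0$, Proposition 3.3 and Lemma 3.1 give
$$
2s(B_2)\le\int y^2D\chi_{B_2}\,d\nu+C_{B_2}\beta h^2\le C_{B_2}\beta h .
$$
Hence $2\kappa H\le C_{B_2}h$, which is false if $C_0$ is large enough. ∎

## 6. Concluding remarks

For local, non-oscillatory schemes on fixed meshes, exact conservation of angular momentum limits the order to one. This order is attained on quasi-uniform simplicial meshes, and is out of reach when a coarse region is enclosed by a much finer one. Dropping (H4) restores high order [10], and so does dropping the bounds [8].

The lower bounds use (H1) and (H4) only to obtain a scalar scheme satisfying (3.1). They therefore also apply to methods with an additional angular momentum unknown, provided that this unknown remains zero on contact waves.

For finite volume schemes defined at $p=0$, hypothesis (H1) at that pressure follows from conservation, locality and positivity. Indeed,
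$$
E-u\cdot m+\tfrac12|u|^2\rho=\frac p{\gamma-1}+\frac{|m-\rho u|^2}{2\rho}
$$
is a nonnegative conserved quantity that vanishes initially, and so it remains zero in every cell.

Our theorems do not cover moving meshes, global corrections, schemes that enforce only a lower bound on the density, or bounds imposed at every point on polynomials of degree two or higher. A high-order method that conserves angular momentum and controls oscillations has to be sought among these, or among methods that perturb uniform velocity or pressure.

## Appendix: Proof of Lemma 3.1

The function $D\chi_B$ is bounded by $C\beta/h$ and is supported on the boundary cells. Replacing $\varphi$ by $\varphi(x_K)$ on each cell therefore produces an error of the stated size. It remains to evaluate
$$
-\sum_{K,K'}\varphi(x_K)\,\tilde F_{KK'},\qquad\tilde F_{KK'}:=F_{KK'}-a\,u\cdot n_{KK'} .
$$

Set $G_{KK'}:=\beta\,u\cdot n_{KK'}$ if both $K$ and $K'$ are cells of $B$, and $G_{KK'}:=0$ otherwise. By (H3), $\tilde F-G$ is antisymmetric, vanishes unless both cells are boundary cells, and is bounded by $C_B\beta h^{d-1}$. Its contribution is
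$$
-\frac12\sum_{K,K'}\big(\varphi(x_K)-\varphi(x_{K'})\big)(\tilde F-G)_{KK'},
$$
which is at most $C_B\beta h\sup_{2B}|\nabla\varphi|$ in absolute value.

Let $\Omega$ be the union of the cells of $B$, with outward normal $n_\Omega$. Since $\sum_{K'}n_{KK'}=0$, the contribution of $G$ is
$$
\beta\sum_{K\subset\Omega}\ \sum_{K'\not\subset\Omega}\varphi(x_K)\,u\cdot n_{KK'} .
$$
Only boundary cells have faces on $\partial\Omega$, so $|\partial\Omega|\le C_B$. Up to an error of the stated size, the last sum is thus
$$
\beta\int_{\partial\Omega}\varphi\,u\cdot n_\Omega=\beta\int_\Omega u\cdot\nabla\varphi\,dx .
$$
Finally, the symmetric difference of $\Omega$ and $B$ has volume at most $C_Bh$. ∎
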